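\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deft}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[]{Stability estimates for the magnetic Schr\"odinger operator with disjoint or local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
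We consider the stable recovery of a magnetic field and an electric potential from a part of the Dirichlet--Neumann map. In dimension $n\geq3$ we prove the estimates of Potenciano-Machado, Ruiz and Tzou, with better exponents, when the Dirichlet data are supported in the open shadowed face of the boundary and the Neumann data are measured on the open illuminated face. These two sets are disjoint. They may even be separated by a gap that closes slowly as the error tends to zero. For simply connected planar domains we prove an estimate with a single logarithm. It holds up to the boundary, for data on an arbitrary arc, and for matrix-valued potentials.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. For complex potentials $A$ and $q$ we write
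\[
\cL_{A,q}=(D+A)^2+q,\qquad D=-i\nabla .
\]
If $0$ is not a Dirichlet eigenvalue, the Dirichlet--Neumann (DN) map is $\Lambda_{A,q}f=\nu\cdot(\nabla+iA)u$, where $\cL_{A,q}u=0$ in $\Omega$ and $u|_{\partial\Omega}=f$. Adding to $A$ the gradient of a function that vanishes on $\partial\Omega$ does not change this map. The quantities to be recovered are therefore $dA$ and $q$.

Given two pairs $(A_j,q_j)$, we abbreviate the operators and DN maps to $\cL_j$ and $\Lambda_j$. If the input is supported in an open set $B\subset\partial\Omega$ and the output is measured on an open set $F\subset\partial\Omega$, the discrepancy of the data is
\[
\eps(B,F)=\sup\big|\langle(\Lambda_1-\Lambda_2)f,g\rangle\big| .
\]
The supremum is taken over $f\in C_c^\infty(B)$ and $g\in C_c^\infty(F)$ of norm one in $H^{1/2}(\partial\Omega)$, and the pairing is bilinear.

Let $x_0$ be a point outside the convex hull of $\overline\Omega$. For $s\geq0$ put
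\[
\Gamma_\pm(s)=\{x\in\partial\Omega:\ \pm\langle x-x_0,\nu(x)\rangle>s\},\qquad \Gamma_\pm=\Gamma_\pm(0).
\]
Thus $\Gamma_-$ is the open illuminated face and $\Gamma_+$ is the open shadowed face. Potenciano-Machado, Ruiz and Tzou \cite[Theorems 1.4 and 1.5]{PRT} treat the case where $n\geq3$, $B=\partial\Omega$, and $F$ is a neighbourhood of the closed illuminated face. For $A_j\in C^{1+\sigma}$ and $q_j\in L^\infty\cap H^\sigma$ they prove
\begin{equation}\label{PRT}
\begin{aligned}
\|dA_1-dA_2\|_{L^2}&\leq C\,(\log|\log\eps|)^{-\frac{\sigma}{3(1+\sigma)}},\\
\|q_1-q_2\|_{L^2}&\leq C\,(\log\log|\log\eps|)^{-\frac{\sigma}{3(1+\sigma)}} .
\end{aligned}
\end{equation}
We extend this result in two directions. For $n\geq3$ we show that $B$ and $F$ need not meet. For $n=2$ we allow an arbitrary arc and obtain a single logarithm.

\begin{deft}
Fix $M>0$ and $\sigma\in(0,1/2)$. A pair $(A,q)$ is {\bf admissible} if $\|A\|_{C^{1+\sigma}(\overline\Omega)}+\|q\|_{L^\infty(\Omega)}\leq M$ and $0$ is not a Dirichlet eigenvalue of $\cL_{A,q}$.
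\end{deft}

\begin{deft}
A point $x_0$ outside the convex hull of $\overline\Omega$ is {\bf regular} if $0$ is a regular value of the function $x\mapsto\langle x-x_0,\nu(x)\rangle$ on $\partial\Omega$.
\end{deft}

This function is a submersion in the joint variable $(x,x_0)$. By Sard's theorem, almost every point outside the convex hull is regular. If $\partial\Omega$ has positive principal curvatures, then every such point is regular.

\begin{thm}\label{SMP}
Let $n\geq3$ and let $x_0$ be regular. There are $C$ and $N_0$, depending only on $\Omega,x_0,M,\sigma$, with the following property. Let $(A_j,q_j)$ be admissible, with $A_1=A_2$ and $\partial_\nu A_1=\partial_\nu A_2$ on $\partial\Omega$. If $N\geq N_0$ and
\begin{equation}\label{data}
\eps\big(\Gamma_+(1/N),\Gamma_-(1/N)\big)\leq e^{-N},
\end{equation}
then
\[
\|dA_1-dA_2\|_{L^\infty(\Omega)}\leq C(\log N)^{-\sigma}.
\]
In particular, if $\eps=\eps(\Gamma_+,\Gamma_-)\leq e^{-N_0}$, then
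\[
\|dA_1-dA_2\|_{L^\infty(\Omega)}\leq C(\log|\log\eps|)^{-\sigma}.
\]
\end{thm}

\begin{thm}\label{SEP}
In the setting of Theorem \ref{SMP}, assume also that $\partial\Omega$ is connected and $\|q_j\|_{H^\sigma(\Omega)}\leq M$. Then \eqref{data} implies
\[
\|q_1-q_2\|_{L^2(\Omega)}\leq C(\log\log N)^{-\sigma}.
\]
If moreover $dA_1=dA_2$, the right-hand side can be replaced by $C(\log N)^{-\sigma}$.
\end{thm}

These theorems imply \eqref{PRT}, with the exponent $\sigma$ in place of $\sigma/(3+3\sigma)$. Indeed, we may move $x_0$ slightly to a regular point whose illuminated face still lies in $F$. The connectedness of $\partial\Omega$ is needed for a gauge transformation, and it is also implicit in the Hodge decomposition used in \cite{PRT}. Letting $N\to\infty$ gives uniqueness from the disjoint sets $\Gamma_+$ and $\Gamma_-$.

In the plane we allow $q$ and the components $A^1,A^2$ of $A$ to be complex $m\times m$ matrices. The magnetic field is then $\mathcal F=\partial_1A^2-\partial_2A^1+i[A^1,A^2]$. No condition is imposed on the boundary values of the potentials.

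\begin{thm}\label{PLANE}
Let $\Omega\subset\R^2$ be simply connected and let $\Gamma\subset\partial\Omega$ be open and nonempty. There are $C,\kappa,\eps_0>0$, depending only on $\Omega,\Gamma,m,M,\sigma$, with the following property. Let $(A_j,q_j)$ be admissible with $\|q_j\|_{H^\sigma(\Omega)}\leq M$, and let $\eps(\Gamma,\Gamma)\leq\eps$ with $0<\eps\leq\eps_0$. Then there is $G\in C^1(\overline\Omega;GL_m(\C))$ with $\|G\|_{C^1}+\|G^{-1}\|_{L^\infty}\leq C$ and
\[
\|\nabla G+iA_2G-iGA_1\|_{L^\infty}+\|\mathcal F_2G-G\mathcal F_1\|_{L^2}+\|q_2G-Gq_1\|_{L^2}\leq C|\log\eps|^{-\kappa}.
\]
In particular, for $m=1$,
\[
\|dA_1-dA_2\|_{L^2(\Omega)}+\|q_1-q_2\|_{L^2(\Omega)}\leq C|\log\eps|^{-\kappa}.
\]
\end{thm}

By Mandache's examples \cite{Ma}, the modulus in Theorem \ref{PLANE} is optimal up to the value of $\kappa$, even for full data. We do not determine the best $\kappa$. We have also been unable to decide whether a single logarithm is possible in Theorems \ref{SMP} and \ref{SEP}.

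Let us recall some related work. Carleman estimates with boundary terms entered the subject with Bukhgeim and Uhlmann \cite{BU} and Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. Magnetic versions are due to Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} and to Chung \cite{Ch}. Stability was studied in \cite{CDR} for $A=0$, and in \cite{Tz,PM,PRT} for general $A$. In all these papers $B$ and $F$ contain neighbourhoods of the closed faces, so they overlap.

Recently, uniqueness from an arbitrary patch $B=F$ was proved for smooth metrics by OpenAI \cite{OAI}, and with magnetic and electric potentials by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}; see also \cite{FK}. These results are qualitative. For disjoint sets, uniqueness can fail on manifolds \cite{DKN}. Stability estimates for disjoint sets are known in a slab \cite{CM}. Zhao and Yuan \cite{ZY} obtain such estimates in $\R^3$ for potentials that are known near $\partial\Omega$, with $\Omega$ a ball in the case of the magnetic field. Theorems \ref{SMP} and \ref{SEP} do not require the potentials to be known near the boundary.

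In two dimensions, uniqueness with local data is due to Imanuvilov, Uhlmann and Yamamoto \cite{IUY1,IUY2}; see also \cite{Tz2}. Systems with full data are treated in \cite{AGTU}. For the magnetic operator with full data, Andersson and Tzou \cite{AT} proved an estimate with two logarithms.

The proofs of Theorems \ref{SMP} and \ref{SEP} follow the scheme of \cite{KSU,DKSU,PRT}. The overlap of $B$ and $F$ is normally used to stay away from the common boundary of the faces, where the boundary weight in the Carleman estimate vanishes. At a regular point the reciprocal of this weight fails to be integrable only logarithmically. This lets us construct complex geometric optics (CGO) solutions whose traces are supported strictly inside one face. They give the holomorphic moments of $dA_1-dA_2$ on the planes through $x_0$. We invert these moments with spherical harmonics, in the spirit of the classical inversion of the Funk transform. This step is responsible for the better exponent.

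For Theorem \ref{PLANE} we study the map that sends a solution of $\cL_1u=0$ to the solution of $\cL_2u'=0$ with the same trace, and we show that it is almost local. The idea of localizing such a transfer map by convexity in the product of two copies of the domain appears in \cite{OAI,CFKU}. Here we combine it with reflection, as in \cite{Is}, and with H\"ormander's estimates for $\db$, used in families as in Berndtsson's work \cite{Be}. The resulting estimate is quantitative up to the inaccessible boundary.

Section \ref{ray} is devoted to the ray transform and Section \ref{cgo} to the CGO solutions. Theorems \ref{SMP}, \ref{SEP} and \ref{PLANE} are proved in Sections \ref{mag}, \ref{ele} and \ref{plane}. The Appendix contains the estimates for $\db$.

The constants $c,C>0$ may change from line to line. They depend only on the parameters listed in the theorem being proved, and $a\lesssim b$ means $a\leq Cb$. Norms without a subscript are $L^2$ norms. The word \emph{interpolation} refers to the following consequence of mollification. If a function is $O(\gamma)$ in a fixed negative Sobolev norm and is bounded in a H\"older space, or in $H^\sigma$, then it is $O(\gamma^c)$ in $L^\infty$, or in $L^2$ respectively.

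\section{The ray transform with imaginary attenuation}\label{ray}

Until the end of Section \ref{ele} we take $n\geq3$ and $x_0=0$. After a rotation, there is an open ball $\B\supset\overline\Omega$ whose closure lies in $\{x_n>0\}$.

Let $(e,e')$ be an orthonormal pair. It spans a plane $\Pi$, which we identify with $\C$ by $z=x\cdot e+i\,x\cdot e'$. Area measure on $\Pi$ is denoted by $dS$. For a function $f$, a $2$-form $\omega$ and an integer $k\geq1$, set
\[
I_kf(e,e')=\int_\Pi f\,z^k\,dS,\qquad I_k\omega(e,e')=\int_\Pi\omega(e,e')\,z^k\,dS .
\]
Fix $c_1>0$ such that $c_1|x|\leq x_n/2$ on $\B$, and let $\mathcal V$ be the set of pairs with $|e_n|<c_1$ and $e'_n>0$. For these pairs,
\begin{equation}\label{halfplane}
e_n'\im z\geq x_n/2\geq c\quad\text{on }\Pi\cap\B .
\end{equation}
A rotation of $(e,e')$ within $\Pi$ multiplies $I_k$ by a number of modulus one. If $\Pi$ meets $\B$, such a rotation achieves $e_n=0$ and $e_n'\geq c$. Hence it suffices to estimate $I_k$ on these pairs.

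For a function $m$ on $S^{n-1}$ put
\[
R_km(e,e')=\int_0^{2\pi}e^{ik\theta}\,m(e\cos\theta+e'\sin\theta)\,d\theta .
\]
If $m$ is a $1$-form, we use the same formula with $m$ evaluated on the velocity of the circle.

\begin{lem}\label{sphere}
Fix $c_0>0$. Let $m$ be a function or a $1$-form on $S^{n-1}$, supported in $\{w_n\geq c_0\}$, with $\|m\|_{C^\sigma}\leq1$. If $k\geq1$ and $|R_km|\leq\gamma$ for all pairs, then $\|m\|_{L^\infty}\leq C^k\gamma^c$, with $c$ and $C$ independent of $k$.
\end{lem}

\begin{proof}
Every tangent vector of $S^{n-1}$ is tangent to a great $2$-sphere. The restriction of $m$ to that sphere is supported in a cap of at most the same radius. So we may assume $n=3$.

Let $\iota$ be the antipodal map and let $\tilde m=m+(-1)^k\iota^*m$. Then $R_k\tilde m=2R_km$, and $\tilde m$ vanishes on the band $\{|w_3|<c_0\}$. By parity, $\tilde m=\sum_lm_l$ with $m_l\in E_l$, where the spaces $E_l$ are as follows. For functions, $l-k$ is even and $E_l$ consists of the spherical harmonics $Y$ of degree $l$. For $1$-forms, $l\geq1$, and $E_l$ consists of the forms $dY$ if $l-k$ is even and of the forms $*dY$ if $l-k$ is odd.

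The $E_l$ are pairwise inequivalent irreducible representations of $SO(3)$. Identify orthonormal pairs with $SO(3)$. The Schur orthogonality relations give
\[
\int_{SO(3)}|R_k\tilde m|^2=\sum_l\frac{\lambda_l^2}{2l+1}\|m_l\|^2,
\]
where $\lambda_l$ is the norm on $E_l$ of the functional $R_k$ associated with the equator.

Let $l\geq k$, and let $Y$ be the normalized harmonic of degree $l$ and order $-k$. Put $b_j=4^{-j}\binom{2j}{j}$, so that $b_j\geq(2j+1)^{-1}$. The values at $0$ of the associated Legendre functions give, on the equator,
\begin{align*}
|Y|^2&=\frac{2l+1}{4\pi}\,b_{\frac{l+k}2}\,b_{\frac{l-k}2}&&\text{if $l-k$ is even},\\
|\partial_\perp Y|^2&=\frac{2l+1}{4\pi}\,(l^2-k^2)\,b_{\frac{l+k-1}2}\,b_{\frac{l-k-1}2}&&\text{if $l-k$ is odd}.
\end{align*}
Here $\partial_\perp$ is the derivative normal to the equator. The functional has modulus $2\pi|Y|$, $2\pi k|Y|$ and $2\pi|\partial_\perp Y|$ on $Y$, $dY$ and $*dY$, respectively. Since $\|dY\|^2=l(l+1)$, we obtain $\lambda_l^2\gtrsim l^{-3}$ in all cases. Consequently
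\[
\tilde m=P+m',\qquad P=\sum_{l<k}m_l,\qquad\|m'\|_{H^{-2}}\lesssim\gamma .
\]

The Cartesian components of $P$ are polynomials of degree at most $k$. Let $\chi\not\equiv0$ be a fixed real cutoff function supported in the band. The spectral inequality for sums of eigenfunctions \cite{JL} states that $\|P\|\leq C^k\|\chi P\|$. Since $P=-m'$ on the band,
\[
\|\chi P\|^2\leq\|m'\|_{H^{-2}}\|\chi^2P\|_{H^2}\lesssim k^2\gamma\|P\| .
\]
Thus $\|P\|\leq C^k\gamma$, and so $\|\tilde m\|_{H^{-2}}\leq C^k\gamma$. Interpolation completes the proof.
\end{proof}

\begin{prop}\label{invert}
Let $\gamma>0$ be small.
\begin{itemize}
\item[(i)] Let $\omega$ be a closed $2$-form supported in $\overline\Omega$, with $\|\omega\|_{C^\sigma(\R^n)}\lesssim1$. If $|I_k\omega|\leq C^k\gamma$ on $\mathcal V$ for all $k\geq1$, then $\|\omega\|_{L^\infty}\lesssim|\log\gamma|^{-\sigma}$.
\item[(ii)] Let $f$ be supported in $\overline\Omega$, with $\|f\|_{L^\infty}+\|f\|_{H^\sigma(\R^n)}\lesssim1$. Suppose that
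\[
\Big|\int_{e'\perp e,\ e_n'>0}g(e')\,I_kf(e,e')\,de'\Big|\leq C^k\gamma\|g\|_{C^2}
\]
for all $k\geq1$, all $e$ with $|e_n|<c_1$, and all $g$. Then $\|f\|_{L^2}\lesssim|\log\gamma|^{-\sigma}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) In polar coordinates $x=rw$ write $\omega=dr\wedge\mu+\vartheta$, where $\mu(r)$ and $\vartheta(r)$ are forms on the sphere. Then $I_k\omega=R_k\big(\int r^k\mu\,dr\big)$. Lemma \ref{sphere} gives $|\int r^k\mu\,dr|\leq C^k\gamma^c$. Since $d\omega=0$, we have $\partial_r\vartheta=d_w\mu$, and hence
\[
k\int r^{k-1}\vartheta\,dr=-d_w\int r^k\mu\,dr .
\]
By interpolation, the left-hand side is also at most $C^k\gamma^c$.

Let $F(r,w)$ be any Cartesian component of $r^2\omega(rw)$. We have shown that
\begin{equation}\label{moments}
\Big|\int r^jF(r,w)\,dr\Big|\leq C^{j+1}\gamma^c\qquad\text{for all }j\geq0 .
\end{equation}
By summing the exponential series, the Fourier transform in $r$ satisfies $|\widehat F(\xi,w)|\lesssim\gamma^ce^{C|\xi|}$. A smooth splitting of $F$ at frequency $T$ now gives
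\[
\|F\|_{L^\infty}\lesssim\gamma^ce^{CT}+T^{-\sigma}.
\]
Take for $T$ a small multiple of $|\log\gamma|$.

(ii) Let $\phi_\eta$ be a standard mollifier on $SO(n)$ at scale $\eta$, and put $f_\eta(x)=\int f(Qx)\phi_\eta(Q)\,dQ$. For small $\eta$ this function is supported in $\B$ and bounded in $H^\sigma$. Its angular derivatives are $O(\eta^{-1})$, and $\|f-f_\eta\|\lesssim\eta^\sigma$. Moreover
\[
I_kf_\eta(e,e')=\int I_kf(Qe,Qe')\,\phi_\eta(Q)\,dQ .
\]
For $e_n=0$ and $e_n'\geq c$, this is the integral of $I_kf$ against a density supported in $\mathcal V$ whose $C^2$ norm is $O(\eta^{-C})$. Hence $|I_kf_\eta|\leq C^k\gamma\eta^{-C}$ for all pairs.

Now $I_kf_\eta=R_k\big(\int r^{k+1}f_\eta(rw)\,dr\big)$. If $\eta$ is a small power of $\gamma$, Lemma \ref{sphere} shows that \eqref{moments} holds for $F=r^2f_\eta(rw)$. The same splitting as in (i), now in $L^2$, finishes the proof.
\end{proof}

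\section{Complex geometric optics solutions}\label{cgo}

In this section the constants depend on the potentials only through $\|A_j\|_{C^1}$ and $\|q_j\|_{L^\infty}$. The transpose of $\cL=\cL_{A,q}$ is $\cL^t=\cL_{-A,q}$. Choose a sign and put
\[
\varphi=\pm\log|x|,\qquad b(x)=\pm\langle x,\nu(x)\rangle=|x|^2\partial_\nu\varphi .
\]
We use the Carleman estimate with boundary terms from \cite[Section 2]{DKSU}; see also \cite[Proposition 4.4]{PRT}. For large $\tau$ and $v\in H^2\cap H^1_0(\Omega)$, it states that
\begin{multline}\label{carleman}
\tau\|e^{\tau\varphi}v\|+\|e^{\tau\varphi}\nabla v\|+\tau^{1/2}\big\||b|^{1/2}e^{\tau\varphi}\partial_\nu v\big\|_{L^2(\{b<0\})}\\
\lesssim\|e^{\tau\varphi}\cL^tv\|+\tau^{1/2}\big\|b^{1/2}e^{\tau\varphi}\partial_\nu v\big\|_{L^2(\{b>0\})}.
\end{multline}

\subsection{Solutions supported in one face}
Write $d(x)=\dist(x,\partial\Omega)$.

\begin{lem}\label{correct}
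Let $\tau$ be large, and let $u_0\in C^2(\overline\Omega)$ satisfy
\[
\|e^{-\tau\varphi}u_0\|_{L^\infty}\leq1,\qquad\|e^{-\tau\varphi}\cL u_0\|\leq\tau^{3/4}.
\]
Then $\cL u=0$ has a solution $u=u_0+e^{\tau\varphi}r\in H^1(\Omega)$ whose trace $f$ is compactly supported in $\{b>\tau^{-4}\}$, and
\[
\|f\|_{H^{1/2}}\leq e^{C\tau},\qquad\|r\|+\tau^{-1}\|d\,\nabla r\|\lesssim\tau^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $t=\tau^{-4}$. Choose $\chi\in C_c^\infty(\{b>t\})$ with $0\leq\chi\leq1$, $\chi=1$ on $\{b\geq2t\}$, and $|\nabla\chi|\lesssim t^{-1}$. For $v\in H^2\cap H_0^1$ put $\tilde v=e^{\tau\varphi}v$, $g=\partial_\nu\tilde v$, and
\[
X=\tau\|\tilde v\|+\|\nabla\tilde v\|+\tau^{1/2}\big\||b|^{1/2}g\big\|_{L^2(\partial\Omega)},\qquad Y=\|e^{\tau\varphi}\cL^tv\| .
\]
Elliptic regularity gives
\begin{equation}\label{crude}
\|g\|_{H^{1/2}}\lesssim\|\Delta\tilde v\|\lesssim Y+\tau X .
\end{equation}
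We also have $\|\chi g\|^2\lesssim t^{-1}\|g\|_{H^{1/2}}\|\chi g\|_{H^{-1/2}}$. Therefore
\[
\|b^{1/2}g\|_{L^2(\{b>0\})}\lesssim t^{1/2}\|g\|+\|\chi g\|\lesssim t^{1/2}\|g\|_{H^{1/2}}+t^{-3/2}\|\chi g\|_{H^{-1/2}} .
\]
Insert this and \eqref{crude} in \eqref{carleman}. The resulting term $\tau^{3/2}t^{1/2}X=\tau^{-1/2}X$ can be absorbed, and we get
\[
X\lesssim Z:=Y+e^{C\tau}\|\chi\,\partial_\nu v\|_{H^{-1/2}} .
\]

Since $x_0$ is regular, the set $\{|b|\leq t\}$ has measure $O(t)$, and $\int_{\{|b|>t\}}|b|^{-1}\lesssim\log\tau$. By the Cauchy--Schwarz inequality and \eqref{crude},
\[
\|g\|_{L^1(\partial\Omega)}\lesssim(\log\tau)^{1/2}\big\||b|^{1/2}g\big\|+t^{1/2}\|g\|\lesssim\tau^{-1/4}Z .
\]
Green's formula now yields
\[
\Big|\int_\Omega u_0\,\cL^tv\Big|=\Big|\int_\Omega v\,\cL u_0-\int_{\partial\Omega}u_0\,\partial_\nu v\Big|\leq\tau^{3/4}\|\tilde v\|+\|g\|_{L^1}\lesssim\tau^{-1/4}Z .
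\]
By the Hahn--Banach theorem there are $r$ and $f_0$, with $\|r\|\lesssim\tau^{-1/4}$ and $\|f_0\|_{H^{1/2}}\leq e^{C\tau}$, such that
\[
\int_\Omega(u_0+e^{\tau\varphi}r)\,\cL^tv=-\int_{\partial\Omega}\chi f_0\,\partial_\nu v\qquad\text{for all }v\in H^2\cap H_0^1 .
\]
The $H^1$ solution $u$ with trace $f=\chi f_0$ satisfies the same identity, and $\cL^t$ maps $H^2\cap H^1_0$ onto $L^2$. Hence $u=u_0+e^{\tau\varphi}r$.

Finally, $|\Delta r|\lesssim\tau|\nabla r|+\tau^2|r|+|e^{-\tau\varphi}\cL u_0|$. Testing against $d^2\bar r$ gives $\|d\,\nabla r\|\lesssim\tau\|r\|+\tau^{-1/4}$.
\end{proof}

\subsection{An integral estimate}
Let $a$ be the extension of $A_1-A_2$ by zero. Our assumptions give $a\in C^{1+\sigma}(\R^n)$ and
\begin{equation}\label{avanish}
|a|\leq\|a\|_{C^1}\,d\quad\text{in }\Omega .
\end{equation}
Extend $A_1$ with compact support in $\B$, and extend $A_2$ as $A_1-a$. Extend $q_1-q_2$ by zero.

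Fix $e$ with $|e_n|<c_1$. Every $x\in\B$ can be written uniquely as $x=(\re z)e+(\im z)e'$ with $(e,e')\in\mathcal V$. The functions $z$ and $e'$ are smooth on $\overline\B$, and $dx=(\im z)^{n-2}\,dS\,de'$. With $\zeta=e+ie'$ we have
\[
\nabla z=\zeta,\qquad\zeta\cdot\zeta=0,\qquad\zeta\cdot\nabla=2\partial_{\bar z},\qquad\Delta z=\frac{i(n-2)}{\im z}.
\]
For a vector field $W$ with compact support in $\B$, define
\[
\Phi_W(z,e')=-\frac{i}{2\pi}\int_\Pi\frac{W(z',e')\cdot\zeta}{z-z'}\,dS(z'),\qquad z\in\C .
\]
Then $\zeta\cdot\nabla\Phi_W=-iW\cdot\zeta$, and $\|\Phi_W\|_{C^j(\B)}\lesssim\|W\|_{C^j}$ for $j\leq2$. Fix $R_0$ with $\B\subset\{|x|<R_0\}$.

\begin{prop}\label{integral}
Assume \eqref{data} and let $C\leq\tau\leq N^{1/4}$. If $h$ is holomorphic and $|h|\leq1$ on $\{|z|<2R_0\}$, and $\|g\|_{C^2}\leq1$, then
\[
\Big|\int_{e_n'>0}g(e')\int_\Pi\Big(q_1-q_2-\frac{2i\tau}{z}\,a\cdot\zeta\Big)e^{\Phi_a}h\,dS\,de'\Big|\lesssim\tau^{3/4}\|a\|_{C^1}+\tau^{-1/4}.
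\]
\end{prop}

\begin{proof}
Let $A_j^\flat$ be the mollification of $A_j$ at scale $\tau^{-1/4}$. Then $\|A_j-A_j^\flat\|_{L^\infty}\lesssim\tau^{-1/4}$ and $\|A_j^\flat\|_{C^2}\lesssim\tau^{1/4}$. Put
\[
p_1=(\im z)^{1-\frac n2}\,e^{\Phi_{A_1^\flat}}\,h(z)\,g(e'),\qquad p_2=(\im z)^{1-\frac n2}\,e^{-\Phi_{A_2^\flat}} .
\]
For any $p$ we have
\[
z^{-\tau}\cL_{A,q}(z^\tau p)=\cL_{A,q}p-\frac\tau z\big(2\zeta\cdot\nabla p+(\Delta z)p+2i(A\cdot\zeta)p\big).
\]
It follows that $z^{-\tau}\cL_1(z^\tau p_1)$ and $z^\tau\cL_2^t(z^{-\tau}p_2)$ are $O(\tau^{3/4})$. Note that $|z|=|x|$. We apply Lemma \ref{correct} to $\cL_1$ with the sign $+$ and to $\cL_2^t$ with the sign $-$. This gives solutions of $\cL_1u_1=0$ and $\cL_2^tu_2=0$ of the form
\[
u_1=z^\tau(p_1+r_1),\qquad u_2=z^{-\tau}(p_2+r_2),\qquad\|r_j\|+\tau^{-1}\|d\,\nabla r_j\|\lesssim\tau^{-1/4}.
\]
Since $\tau^{-4}\geq1/N$, their traces $f_1$ and $f_2$ are compactly supported in $\Gamma_+(1/N)$ and $\Gamma_-(1/N)$. By \eqref{data} and density,
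\[
|\langle(\Lambda_1-\Lambda_2)f_1,f_2\rangle|\leq e^{C\tau-N}\lesssim\tau^{-1}.
\]

The weak form of the DN maps shows that this pairing equals
\[
\int_\Omega ia\cdot(u_1\nabla u_2-u_2\nabla u_1)+\big(a\cdot(A_1+A_2)+q_1-q_2\big)u_1u_2\,dx .
\]
The terms in which the gradient falls on $z^{\pm\tau}$ contribute $-2i\tau z^{-1}(a\cdot\zeta)u_1u_2$. By \eqref{avanish}, all the other terms containing $a$ contribute $O(\tau^{3/4}\|a\|_{C^1})$. Finally,
\[
\big\|u_1u_2-(\im z)^{2-n}e^{\Phi_a}hg\big\|_{L^1(\Omega)}\lesssim\tau^{-1/4}.
\]
The proposition follows from the formula for $dx$.
\end{proof}

\section{Stability estimate for the magnetic field}\label{mag}

We prove Theorem \ref{SMP}. The main point is to remove the factor $e^{\Phi_a}$ from Proposition \ref{integral}. As in \cite{DKSU,PRT}, this is done by complex analysis in each plane. Here it suffices to work on one large circle.

Choose $R\geq3R_0$, depending only on the a priori bounds, so that $|\Phi_a(z_0,e')|\leq1/2$ when $|z_0|=R$. For such $z_0$ put
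\[
J(e')=\int_\Pi\frac{(a\cdot\zeta)\,e^{\Phi_a}}{z_0-z}\,dS(z).
\]
We use Proposition \ref{integral} with $\tau=N^{1/4}$ and with $h$ a constant multiple of $z/(z_0-z)$. After dividing by $\tau$ we obtain
\[
\Big|\int_{e'_n>0}g\,J\,de'\Big|\lesssim N^{-1/16}\|g\|_{C^2}.
\]
The function $J$ is uniformly Lipschitz, and by \eqref{halfplane} it vanishes for small $e_n'$. Interpolation gives $|J|\lesssim N^{-c}$.

The function $e^{\Phi_a}-1$ tends to zero as $z\to\infty$, and $2\partial_{\bar z}e^{\Phi_a}=-i(a\cdot\zeta)e^{\Phi_a}$. The Cauchy formula therefore gives
\[
e^{\Phi_a(z_0,e')}-1=-\frac{i}{2\pi}J(e').
\]
By the choice of $R$ we conclude that $|\Phi_a|\lesssim N^{-c}$ on the circle $|z|=R$.

Integration by parts and Stokes' theorem give, for $k\geq1$,
\[
I_k(da)(e,e')=ik\int_\Pi(a\cdot\zeta)\,z^{k-1}\,dS=ik\oint_{|z|=R}\Phi_a\,z^{k-1}\,dz .
\]
Thus $|I_k(da)|\leq C^kN^{-c}$ on $\mathcal V$. Proposition \ref{invert}(i) yields $\|da\|_{L^\infty}\lesssim(\log N)^{-\sigma}$. The last assertion of the theorem is the case $N=|\log\eps|$. \qed

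\section{Stability estimate for the electric potential}\label{ele}

We prove Theorem \ref{SEP}. Set $\lambda=0$ if $da=0$, and $\lambda=(\log N)^{-\sigma/2}$ otherwise. Theorem \ref{SMP} and the bound on $da$ in $C^\sigma$ give $\|da\|_{C^{\sigma/2}}\lesssim\lambda$.

We first change the gauge. Let $p=\Delta^{-1}\dv a$ be the Newtonian potential. The components of $a-\nabla p$ are $\sum_j\Delta^{-1}\partial_j(\partial_ja_k-\partial_ka_j)$. By Schauder estimates,
\[
\|a-\nabla p\|_{C^{1+\sigma/2}(\overline\B)}\lesssim\lambda .
\]
The set $\overline\B\setminus\Omega$ is connected, because $\partial\Omega$ is, and $a=0$ on it. After subtracting a constant from $p$, we therefore have $\|p\|_{C^{2+\sigma/2}(\overline\B\setminus\Omega)}\lesssim\lambda$. Let $p'$ be an extension of $p|_{\overline\B\setminus\Omega}$ to $\overline\B$ with the same bound.

The function $p-p'$ vanishes outside $\Omega$. Replacing $A_2$ by $A_2+\nabla(p-p')$ thus leaves $\Lambda_2$ unchanged, and it replaces $a$ by $a-\nabla p+\nabla p'$. We may therefore assume that $a$ is supported in $\overline\Omega$ and that $\|a\|_{C^1(\R^n)}\lesssim\lambda$. In particular $e^{\Phi_a}=1+O(\lambda)$.

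Now use Proposition \ref{integral} with $h=(z/2R_0)^k$ and $\tau=\min\{\lambda^{-1/2},N^{1/4}\}$. It gives
\[
\Big|\int_{e_n'>0}g\,I_k(q_1-q_2)\,de'\Big|\leq C^k\big(\tau\lambda+\tau^{-1/4}\big)\|g\|_{C^2}\leq 2C^k\tau^{-1/4}\|g\|_{C^2}.
\]
Since $\sigma<1/2$, the extension of $q_1-q_2$ by zero is bounded in $H^\sigma(\R^n)$. Proposition \ref{invert}(ii) yields $\|q_1-q_2\|\lesssim(\log\tau)^{-\sigma}$. This proves both assertions. \qed

\section{Stability estimate in the plane}\label{plane}

In this section we prove Theorem \ref{PLANE}. We identify $\R^2$ with $\C$, write $z=z_1+iz_2$, and put $f^\sharp(z)=f(\bar z)$. Let $\DD=\{|z|<2\}$. The $1$-jet of $u$ at $y$ is $J_yu=(u(y),\partial_1u(y),\partial_2u(y))$.

\subsection{Reduction to a first order system}
Choose matrix functions $\phi_j\in C^{2+\sigma}(\overline\Omega)$ with $\phi_j=0$ and $\partial_\nu\phi_j=\nu\cdot A_j$ on $\partial\Omega$. Conjugating $\cL_j$ by $e^{-i\phi_j}$, we may assume that $\nu\cdot A_j=0$ on $\partial\Omega$.

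The problem is conformally invariant. By the Riemann mapping theorem we may also assume the following. The domain $\Omega$ lies in $\{|z|<1,\ z_2>0\}$, the set $\Sigma=\partial\Omega\cap\R$ is a segment, and the closed arc $\Gamma'=\overline{\partial\Omega\setminus\Sigma}$ is contained in $\Gamma$. These reductions change the a priori bounds and the norms in the theorem by bounded factors.

Extend $A_1$ and $q_1$ to the upper half $\DD_+$ of $\DD$. Define bounded matrices $\beta$ and $\beta_0=\beta_0^\sharp$ on $\DD$ by requiring that on $\DD_+$
\begin{gather*}
\beta=-\tfrac i2(A_1^1+iA_1^2),\qquad\beta^\sharp=-\tfrac i2(A_1^1-iA_1^2),\\
8\beta_0=i\dv A_1+A_1\cdot A_1+q_1 .
\end{gather*}
On $\DD_+$, the equation $\cL_1u=0$ is then
\begin{equation}\label{second}
\partial\db u=\partial(\beta u)+\db(\beta^\sharp u)+2\beta_0u .
\end{equation}
Let $\cH$ be the space of $H=(h,\psi)\in L^2(\DD;\C^{2m})$ such that
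\begin{equation}\label{system}
\db h=\beta u_H+\psi^\sharp,\qquad\db\psi=-\beta_0u_H,\qquad\text{where }u_H=h-h^\sharp .
\end{equation}
This system has the form
\begin{equation}\label{V}
\db H=VH,\qquad VH=\alpha H+\alpha'H^\sharp,\qquad\alpha,\alpha'\in L^\infty(\DD).
\end{equation}
Solutions of such systems belong to $W^{1,8}_{\rm loc}\subset C^{3/4}_{\rm loc}$.

Using $\partial(h^\sharp)=(\db h)^\sharp$, one checks that \eqref{system} implies \eqref{second} for $u=u_H$. Thus $u_H$ is odd in $z_2$ and $\cL_1u_H=0$ in $\DD_+$. By regularity for the Dirichlet problem, $u_H\in W^{2,8}_{\rm loc}(\DD)\subset C^{1+3/4}_{\rm loc}(\DD)$, with bounds in terms of $\|H\|$, and $|\Delta u_H|\lesssim|J_zu_H|$.

\subsection{Solutions with prescribed jets}
Let $t>0$ be small. We write $C_t$ for any quantity of the form $Ct^{-C}$. For $|y|\leq1$ with $y_2\geq t$, put $p(z)=(z-y)(z-\bar y)$. Note that $p^\sharp=\bar p$.

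\begin{lem}\label{jets}
\begin{itemize}
\item[(i)] Let $P$ be a $\C^m$-valued homogeneous harmonic polynomial of degree $j\leq2$, with coefficients bounded by $1$. There is $H\in\cH$ with $\|H\|\leq C_t$ such that, for $|z-y|\leq t/2$,
\[
|u_H(z)-P(z-y)|\leq C_t|z-y|^{j+3/4}.
\]
If $j=2$, then also $|\nabla u_H(z)-\nabla P(z-y)|\leq C_t|z-y|^{7/4}$.
\item[(ii)] If $H\in\cH$ and $J_yu_H=0$, there is $H'\in\cH$ with $u_{H'}=u_H$ and
\[
\|p^{-2}H'\|_{L^2(\DD)}+\|p^{-2}H'\|_{L^\infty(\{|z|<3/2\})}\leq C_t\|H\| .
\]
\end{itemize}
\end{lem}

By (i), any $1$-jet at $y$ of size one is attained by some $u_H$ with $\|H\|\leq C_t$.

\begin{proof}
Let $\mathcal C$ denote the Cauchy transform, normalized by $\db\mathcal C=I$.

(i) The operator $V_j=p^{-j}Vp^j$ has the form \eqref{V}, with the same bounds as $V$. We construct a solution of $\db k=V_jk$ with prescribed values at $y$ and $\bar y$.

On the union of the discs of radius $ct$ around these points, a bounded solution $k_0$ with the prescribed values is given by the contraction principle. Here one uses $\mathcal C$ on each disc, minus its value at the centre. Let $\chi=\chi^\sharp$ be a cutoff function supported in these discs and equal to $1$ on the discs of half the radius. By Lemma \ref{hormander}(i) we can solve
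\[
(\db-V_{j+1})k_1=-p^{-1}(\db\chi)k_0 .
\]
Since $k_1$ is continuous, $k=\chi k_0+pk_1$ is the required solution. Its norm is at most $C_t$ times the size of the prescribed values.

Take $k(y)=(a,0)$, $k(\bar y)=(a',0)$ and $H=p^jk$. Since $k\in C^{3/4}_{\rm loc}$,
\[
u_H(z)=(2iy_2)^j(z-y)^ja-(-2iy_2)^j(\bar z-\bar y)^ja'+O\big(C_t|z-y|^{j+3/4}\big).
\]
We choose $a$ and $a'$ so that the main term is $P(z-y)$. For $j=2$, the difference $v=u_H-P(\cdot-y)$ satisfies $|\Delta v|\lesssim|J_zv|+|z-y|$. The gradient bound follows from interior estimates on discs of radius comparable to $|z-y|$.

(ii) Let $u=u_H$ and $\|H\|=1$. Then $u=O(|z-y|^{7/4})$ near $y$, and similarly near $\bar y$. So $p^{-2}u$ is bounded by $C_t$ in $L^2(\DD)$ and locally in $L^4$. Put
\[
\psi'=-p^2\,\mathcal C(p^{-2}\beta_0u),\qquad h_1=p^2\,\mathcal C\big(p^{-2}(\beta u+\psi'^\sharp)\big).
\]
Both functions satisfy the bounds required of $H'$.

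The computation that led from \eqref{system} to \eqref{second} shows that $u-(h_1-h_1^\sharp)$ is harmonic. It is also odd, so it equals $h_2-h_2^\sharp$ with $h_2$ holomorphic, $h_2(y)=0$ and $\|h_2\|\leq C_t$. Its $1$-jet at $y$ vanishes. Hence $h_2$ vanishes to second order at both $y$ and $\bar y$. We take $H'=(h_1+h_2,\psi')$.
\end{proof}

\subsection{The transfer map is almost local}
For $u=u_H$, let $u'$ be the solution of $\cL_2u'=0$ in $\Omega$ with the same trace as $u$. Put $w=u'-u$. Then
\[
\cL_2w=(\cL_1-\cL_2)u,\qquad w|_{\partial\Omega}=0,\qquad\partial_\nu w=(\Lambda_2-\Lambda_1)(u|_{\partial\Omega}).
\]
The trace of $u$ is supported in $\Gamma'$. Hence $\|\partial_\nu w\|_{H^{-1/2}(\Gamma)}\lesssim\eps\|H\|$, where the norm is defined by duality with $C_c^\infty(\Gamma)$.

For $w$ vanishing on $\partial\Omega$ we have
\[
\|w\|_{W^{2,8}(\Omega)}\lesssim\|\cL_2w\|_{L^8(\Omega)}+\|\partial_\nu w\|_{H^{-1/2}(\Gamma)},
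\]
uniformly over admissible pairs. Otherwise, elliptic regularity and compactness would produce a nonzero solution of a system with principal part $\Delta$ and bounded coefficients, with zero Cauchy data on $\Gamma$. This contradicts unique continuation. Using interpolation, we conclude that
\begin{equation}\label{apriori}
\|w\|_{C^{1+3/4}(\overline\Omega)}\lesssim\|H\|,\qquad\sup_{\Gamma'}|\nabla w|\lesssim\eta\|H\|,\qquad\eta=\eps^c .
\end{equation}

Define $\delta$ by $\delta^{-2}=c_2|\log\eps|$, where $c_2$ is a small constant fixed below. Let $\Omega_t=\{y\in\Omega:\dist(y,\partial\Omega)\geq t\}$. From now on $t=\delta^{c_*}$, where $c_*>0$ is small and will be chosen last. None of the exponents $c$ and $C$ below depends on $c_*$.

\begin{prop}\label{transfer}
If $y\in\Omega_t$, $u=u_H$ and $J_yu=0$, then $|J_yu'|\leq C_t\delta^{3/8}\|H\|$.
\end{prop}

\begin{proof}
\noindent{\it The weight.} Let $\pi(z)=(\re z,\re z^2)$ and
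\[
\Phi(z,y)=\delta^{-2}|\pi(z)-\pi(y)|^2+K(|z|^2+|y|^2),\qquad(z,y)\in\DD\times\DD .
\]
The first term is plurisubharmonic, since $\pi$ is harmonic. The function $\Phi$ is even in $z_2$ and in $y_2$. On $\cH$ we use the norms $\|H\|_y=\|e^{-\Phi(\cdot,y)}H\|$. For a family $\ell(y)$ of linear functionals on $\cH$ put
\begin{equation}\label{norms}
\|\ell(y)\|_y^*=\sup_{H\neq0}\frac{|\ell(y)H|}{\|H\|_y},\qquad\tn\ell^2=\int_\DD\big(\|\ell(y)\|_y^*\big)^2\,dy .
\end{equation}

\noindent{\it A weighted estimate for $w$.} We regard $w(y)$ and $u(y)$ as $\C^m$-valued linear functionals of $H$. Extend $w$ oddly across $\Sigma$. Let $\chi$ be an even cutoff function that vanishes within distance $\eta$ of $\Gamma'$ and its reflection, equals $1$ at distance at least $2\eta$, and satisfies $|\nabla^j\chi|\lesssim\eta^{-j}$. Let $\ell=\chi w$, extended by zero to $\DD$. The equation for $w$ gives
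\[
\Delta\ell=B_1J_y\ell+\chi B_2J_yu+E,
\]
with bounded matrices $B_1(y)$ and $B_2(y)$.

The term $E$ collects the derivatives of $\chi$ and is supported in a set of area $O(\eta)$. On that set, \eqref{apriori} gives $|\nabla w|\lesssim\eta^{3/4}\|H\|$ and $|w|\lesssim\eta^{7/4}\|H\|$. Thus $|E(y)H|\lesssim\eta^{-1/4}\|H\|$.

We apply Lemma \ref{hormander}(ii) to $\ell$, $\partial\ell$ and $\db\ell$, and obtain $\tn{J_y\ell}\leq CK^{-1/2}\tn{\Delta\ell}$. We fix $K$ so large that the term containing $B_1$ is absorbed.

The weight $\Phi(\cdot,y)$ is bounded on the discs of radius $\delta$ around $y$ and $\bar y$. Interior estimates therefore give $|J_yu_H|\lesssim\delta^{-2}\|H\|_y$. Moreover, $\tn E\lesssim e^{C\delta^{-2}}\eta^{1/4}\leq1$ if $c_2$ is small. Hence $\tn{J_y\ell}\lesssim\delta^{-2}$. Since $\chi=1$ on $\Omega_{t/2}$, there is a function $g$ with $\|g\|_{L^2}\lesssim1$ such that
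\begin{equation}\label{local}
|J_yw|\leq g(y)\,\delta^{-2}\|H\|_y\qquad\text{for all }y\in\Omega_{t/2},\ H\in\cH .
\end{equation}

\noindent{\it Solutions with vanishing jet.} For $y\in\Omega_{t/2}$ we have
\[
|\pi(z)-\pi(y)|\gtrsim|z_1-y_1|+|z_2^2-y_2^2|\gtrsim t\,\dist(z,\{y,\bar y\}).
\]
Suppose that $J_yu_H=0$. Then the element $H'$ of Lemma \ref{jets}(ii) satisfies $\|H'\|_y\leq C_t\delta^3\|H\|$. The function $w$ depends on $H$ only through $u_H$, so we may use $H'$ in \eqref{local}. This gives
\begin{equation}\label{ae}
|J_yu'|\leq C_t\,\delta\,g(y)\|H\|\qquad\text{if }J_yu=0 .
\end{equation}

It remains to remove $g$. Let $y_0\in\Omega_t$, $J_{y_0}u=0$, $\|H\|=1$ and $r=\delta^{1/2}$. There is a point $y$ with $|y-y_0|\leq r$ and $g(y)\lesssim1/r$. At this point $|J_yu|\lesssim r^{3/4}$. Subtract from $u$ a solution with the same jet at $y$ and of size $C_tr^{3/4}$, and apply \eqref{ae} to the difference. Together with \eqref{apriori}, this gives
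\[
|J_{y_0}u'|\leq C_t\big(\delta/r+r^{3/4}\big)\leq C_t\delta^{3/8}.\qedhere
\]
\end{proof}

We call a quantity \emph{negligible} if it is bounded by $C_t\delta^c$ for some $c>0$. Given $y_0\in\Omega_{2t}$, Lemma \ref{jets} provides $m\times m$ matrices $U_0,U_1,U_2$ whose columns have the form $u_H$ with $\|H\|\leq C_t$, and such that
\[
J_{y_0}U_0=(I,0,0),\qquad J_{y_0}U_1=(0,I,0),\qquad J_{y_0}U_2=(0,0,I).
\]

\begin{lem}\label{orderzero}
For each $y_0\in\Omega_{2t}$ there is a matrix $G_0(y_0)$ such that, for all $u=u_H$,
\begin{equation}\label{G0}
|u'(y_0)-G_0(y_0)u(y_0)|\leq C_t\delta^c\|H\| .
\end{equation}
\end{lem}

\begin{proof}
Let $a\in\C^m$ be a unit vector, and let $u$ be given by Lemma \ref{jets}(i) at $y_0$ with $P(z)=z_1z_2a$. Put $r=\delta^{1/4}$ and $y=y_0+r$. Proposition \ref{transfer} at $y_0$ and \eqref{apriori} give
\[
|u'(y)|\leq C_t(\delta^{3/8}+r^{7/4}).
\]
On the other hand, $J_yu=(0,0,ra)+O(C_tr^{7/4})$, and the matrix formed by the jets $J_yU_k$ is $I+O(C_tr^{3/4})$. Hence $u$ has the same jet at $y$ as $\sum_kU_ka_k$, for some vectors $(a_0,a_1,a_2)=(0,0,ra)+O(C_tr^{7/4})$. Proposition \ref{transfer} at $y$ gives
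\[
|u'(y)-rU_2'(y_0)a|\leq C_t(\delta^{3/8}+r^{7/4}).
\]
Comparing the two estimates, we see that $U_2'(y_0)$ is negligible. The choice $y=y_0+ir$ shows the same for $U_1'(y_0)$.

For a general $u$, apply Proposition \ref{transfer} to
\[
u-U_0u(y_0)-U_1\partial_1u(y_0)-U_2\partial_2u(y_0).
\]
This gives \eqref{G0} with $G_0(y_0)=U_0'(y_0)$.
\end{proof}

\subsection{Recovering the gauge}
Write $\nabla_A=\nabla+iA$ and $\cD g=\nabla g+iA_2g-igA_1$. Consider a disc in $\Omega_{2t}$ with centre $y_0$ and radius $1/C_t$. If this radius is small enough, then on the disc $U=U_0$ is close to $I$ and $\partial_j(U^{-1}U_k)$ is close to $\delta_{jk}I$.

Put $g=U'U^{-1}$. Its norm in $C^{1+3/4}$ is at most $C_t$. By \eqref{G0}, the difference $g-G_0$ is negligible. So $u'-gu$ is negligible whenever $\|H\|\leq C_t$. By interpolation it is also negligible in $C^1$.

Write $u=Uv$. From $\cL_1u=\cL_1U=0$ we get $U\Delta v=-2\nabla_{A_1}U\cdot\nabla v$. Using also $\cL_2U'=0$, we find
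\[
\cL_2(gu-u')=\cL_2(U'v)=-2(\cD g)U\cdot\nabla v .
\]
The left-hand side is negligible in $H^{-1}$, and the right-hand side is bounded by $C_t$ in $C^{3/4}$. Hence it is negligible in $L^\infty$ on a smaller disc. Taking for $u$ the columns of $U_1$ and $U_2$, we conclude that $\cD g$ is negligible.

The equations $\cL_2(gU)=0$ and $\cL_1U=0$, and the definition of $\mathcal F_j$, give
\begin{align*}
q_2g-gq_1&=\cD\cdot\cD g+2\,\cD g\cdot(\nabla_{A_1}U)U^{-1},\\
\mathcal F_2g-g\mathcal F_1&=-i(\cD_1\cD_2-\cD_2\cD_1)g .
\end{align*}
Both expressions are therefore negligible in $H^{-1}$. They are bounded by $C_t$ in $H^\sigma$, so they are negligible in $L^2$.

Cover $\Omega_{3t}$ by at most $C_t$ of these smaller discs. On the overlaps, the various matrices $g$ differ by terms that are negligible in $L^\infty$, and hence in $C^1$. We glue them with a partition of unity to a matrix $G_1\in C^1(\Omega_{3t})$. We now fix $c_*$ so small that the finitely many negligible quantities met so far are $O(t)$. On $\Omega_{3t}$ we then have
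\begin{equation}\label{G1}
\|G_1-G_0\|_{L^\infty}+\|\cD G_1\|_{L^\infty}+\|q_2G_1-G_1q_1\|+\|\mathcal F_2G_1-G_1\mathcal F_1\|\lesssim t .
\end{equation}

Next we show that $G_1$ is invertible. Fix a point of $\Gamma'$ off the real axis, and let $y_*$ lie at distance $4t$ from it along the inner normal. The height of $y_*$ is bounded below independently of $t$. So Lemma \ref{jets} gives a matrix solution $U$ with $U(y_*)=I$ whose columns have $\|H\|\lesssim1$. Since $U'-U$ vanishes on $\partial\Omega$, \eqref{apriori} gives $U'(y_*)=I+O(t)$. By \eqref{G0} and \eqref{G1}, $G_1(y_*)=I+O(t)$.

Every point of $\Omega_{3t}$ is joined to $y_*$ by a path in $\Omega_{3t}$ of bounded length. Along this path, the ordinary differential equation $\cD G=0$ with $G(y_*)=I$ has a solution that is bounded together with its inverse. By \eqref{G1} and Gronwall's inequality, $G_1$ differs from this solution by $O(t)$. Thus $G_1$, $G_1^{-1}$ and $\nabla G_1$ are bounded independently of $t$.

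Finally, let $\Psi$ be the flow, for time $Ct$, of a smooth vector field that equals $-\nabla\dist(\cdot,\R^2\setminus\Omega)$ reversed, that is, the inner normal field, near $\partial\Omega$. Then $\Psi(\overline\Omega)\subset\Omega_{3t}$ and $\|\Psi-\mathrm{id}\|_{C^1}\lesssim t$. Put $G=G_1\circ\Psi$. We have $\cD G=O(t)$ on $\Omega$ and $G-G_1=O(t)$ on $\Omega_{3t}$, while $\Omega\setminus\Omega_{3t}$ has area $O(t)$. By \eqref{G1}, the three norms in Theorem \ref{PLANE} are $O(t^{1/2})=O(|\log\eps|^{-c_*/4})$. This completes the proof. \qed

\appendix
\section{Weighted estimates for the Cauchy--Riemann operator}

We use H\"ormander's theorem \cite[Lemma 4.4.1]{Ho} in the following form. Let $O$ be a bounded pseudoconvex domain, and let $\Phi\in C^2(\overline O)$ have complex Hessian at least $K>0$. Then every $\db$-closed form $f$ of type $(0,j)$, $j\geq1$, can be written as $f=\db Sf$ with
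\[
\|e^{-\Phi}Sf\|\leq K^{-1/2}\|e^{-\Phi}f\| .
\]
Taking the solution of minimal norm, we may assume that $S$ is linear.

\begin{lem}\label{hormander}
Let $V$ be as in \eqref{V}, with $\|\alpha\|_{L^\infty}+\|\alpha'\|_{L^\infty}\leq M'$, and let $\cH$ be the kernel of $\db-V$ in $L^2(\DD)$.
\begin{itemize}
\item[(i)] For every $f\in L^2(\DD)$ there is $k$ with $(\db-V)k=f$ and $\|k\|\leq C(M')\|f\|$.
\item[(ii)] Let $\Phi(z,y)\in C^2(\overline\DD\times\overline\DD)$ be even in $z_2$ and in $y_2$, with complex Hessian at least $K$, where $K$ is large in terms of $M'$. If $\ell\in L^2(\DD;\cH^*)$ has compact support, then, in the notation \eqref{norms},
\[
\tn\ell\leq CK^{-1/2}\min\big\{\tn{\db\ell},\tn{\partial\ell}\big\}.
\]
The constant $C$ does not depend on $\Phi$ or $K$.
\end{itemize}
\end{lem}

\begin{proof}
If the weight is even in $z_2$, then $V$ has norm at most $M'$ on the weighted space.

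(i) Use the weight $K|z|^2$ with $K^{1/2}\geq2M'$, and take $k=S(I-VS)^{-1}f$.

(ii) All norms of forms below are taken on $\DD\times\DD$ with the weight $e^{-\Phi}$. Let $\db_V=\db-d\bar z\wedge V$, where $V$ acts in the variable $z$. Since $V$ commutes with $\partial_{\bar y}$, we have $\db_V^2=0$.

Let $f$ be a $(0,1)$-form with $\db_Vf=0$. Then $\db f=d\bar z\wedge Vf$ is square integrable. Put
\[
f_1=S\,\db f,\qquad W=S(f-f_1),\qquad f_2=f-\db_VW=f_1+VW\,d\bar z .
\]
Then $\db_Vf_2=0$. For large $K$ we have $\|W\|\lesssim K^{-1/2}\|f\|$ and $\|f_2\|\leq\frac12\|f\|$. Iterating this step, we solve $\db_VW=f$ with $\|W\|\leq CK^{-1/2}\|f\|$.

Now let $H\in L^2(\DD;\cH)$. The form $f=H(y)(z)\,d\bar y$ satisfies $\db_Vf=0$. The corresponding solution $W$ belongs to $L^2(\DD;\cH)$ and satisfies $\partial_{\bar y}W=H$. We may assume that $\db\ell\in L^2(\DD;\cH^*)$. Mollifying $\ell$ and integrating by parts, we get
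\[
\Big|\int\ell(y)H(y)\,dy\Big|=\Big|\int\db\ell(y)\,W(y)\,dy\Big|\leq CK^{-1/2}\,\tn{\db\ell}\Big(\int\|H(y)\|_y^2\,dy\Big)^{1/2}.
\]
Taking the supremum over $H$ gives the estimate with $\db\ell$. The change of variable $y\mapsto\bar y$ gives the estimate with $\partial\ell$.
\end{proof}

\end{document}
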